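\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\GK{GKdim}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\HH{HH}
\DeclareMathOperator\qgr{qgr}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Skl{Skl}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sym{Sym}

\title{Limits of noncommutative projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

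\begin{abstract}
We show that a Koszul Artin--Schelter regular algebra which is a flat limit of Sklyanin algebras, of skew polynomial rings, or of filtered deformations of their skew tensor products is a noetherian domain, Auslander regular and Cohen--Macaulay. This holds in every dimension, and in dimension four it covers every member of every irreducible family containing the polynomial ring. The proof uses the determinant of the Koszul complex to show that the superpotential of such a limit is semistable.
\end{abstract}

\section{Introduction}
A noncommutative~$\PP^{n-1}$ is defined by a \emph{quantum polynomial algebra}, by which we mean a Koszul Artin--Schelter regular algebra with Hilbert series~$(1-t)^{-n}$. The definition is homological, and a central problem going back to \cite{AS,ATV1} is whether it forces the following property:
\begin{equation}
\tag{P}
\text{$A$ is a noetherian domain, Auslander regular and Cohen--Macaulay.}
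\end{equation}
For~$n=3$ it does, by the classification of noncommutative planes \cite{ATV1,ATV2,Lev}. The same classification, in the form given by Bondal--Polishchuk \cite{BP}, underlies Belmans's computation of their Hochschild cohomology \cite{Bel}, and he names the lack of one as the obstacle for noncommutative~$\PP^3$'s.

For~$n\geq4$ many irreducible families are known, but usually only through their \emph{general} members. Examples are the Sklyanin algebras \cite{OF,TV}, Pym's six families of deformations of~$\PP^3$ \cite{Pym}, and the families of Matviichuk--Pym--Schedler \cite{MPS}. Now (P) passes from a special fibre to the generic one, but not conversely: the flat family~$xy=syx$ has a limit at~$s=0$ which is neither noetherian nor a domain. One must therefore explain why a limit behaves well as soon as it is regular.

We do this for the following families. Call an algebra \emph{standard} if it is a skew tensor product of Sklyanin algebras and copies of~$\CC[x]$. A quantum polynomial algebra is determined by its superpotential in~$V^{\otimes n}$, and we let~$\mathcal{X}_n\subseteq\PP(V^{\otimes n})$ be the Zariski closure of the set of superpotentials of filtered deformations of standard algebras. Precise definitions are in section~\ref{section:preliminaries}.

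\begin{theorem}
\label{theorem:main}
A point of~$\mathcal{X}_n$ is regular if and only if it degenerates to the superpotential of a generalised standard algebra. The regular points are semistable, and form a Zariski open subset of~$\mathcal{X}_n$. Every quantum polynomial algebra with superpotential in~$\mathcal{X}_n$ satisfies~(P).
\end{theorem}

This applies for instance to all regular members of the closures of the cycle-free families in \cite{MPS}. For~$n=4$ it applies to all six of Pym's families, see table~\ref{table:pym}.

\begin{theorem}
\label{theorem:P3}
Consider a family of quantum polynomial algebras in four variables over an irreducible complex variety. If one fibre is the polynomial ring, then every fibre satisfies~(P).
\end{theorem}

\begin{table}[t]
\centering
\small
\begin{tabular}{llll}
\toprule
family & general member & weights of the $x_i$ & associated graded \\
\midrule
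$L(1,1,1,1)$ & skew polynomial ring & $0,0,0,0$ & itself \\
$L(1,1,2)$ & skew, except for & $0,0,1,1$ & skew polynomial ring \\
& $x_3x_2=qx_2x_3+f(x_0,x_1)$ \\
$R(2,2)$ & $\Skl_4$ & $0,0,0,0$ & itself \\
$R(1,3)$ & central extension of $\Skl_3$ by $x_0$ & $0,1,1,1$ & $\Skl_3\otimes\CC[x_0]$ \\
$S(2,3)$ & $\CC[x_0,x_1,x_2][x_3;\delta]$ & $0,0,0,1$ & polynomial ring \\
$E(3)$ & $[x_i,x_j]\in\sum_{k+l<i+j}\CC x_kx_l$ & $0,1,2,3$ & polynomial ring \\
\bottomrule
\end{tabular}
\caption{Pym's normal forms as filtered deformations of standard algebras}
\label{table:pym}
\end{table}

The method also gives a uniqueness statement for limits of arbitrary noncommutative projective spaces (theorem~\ref{theorem:unique}), and a criterion for a family of Sklyanin algebras to have a regular limit (corollary~\ref{corollary:criterion}). It does not prove (P) for all quantum polynomial algebras, and we make no claim about limits of the elliptic algebras~$Q_{n,k}$ with~$k>1$.

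The closest earlier work concerns planes. The invariant theory of~$V^{\otimes3}$ was related to noncommutative planes by Abdelgadir--Okawa--Ueda \cite{AOU}; see also \cite{BH} for the stability of three-dimensional regular algebras, and \cite{Wal} for the non-regular limits of~$\Skl_3$. Two of our tools are taken from Tate--Van den Bergh \cite{TV}. One is the lifting of (P) from finite fields. The other is the use of moving bases in which a Sklyanin algebra looks commutative (their $I$-type structure, see also \cite{OF}), to which we add control of absolute values.

In section~\ref{section:preliminaries} we recall superpotentials and introduce the height of a model over a valued field. The general method is in section~\ref{section:description}: the Koszul complex and polynomial growth together determine the height of every regular model. In section~\ref{section:limits} we compare this value with the height of an explicit semistable model, and deduce the main results.

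\paragraph{Conventions}
We work over~$\CC$ unless stated otherwise. We write~$K$ for the field of complex Puiseux series in~$s$, with~$\log|s|=-1$, and~$\cO$ for its valuation ring. We fix~$n\geq2$, and put~$h(k)=\binom{k+n-1}{n-1}$ for~$k\geq0$ and~$h(k)=0$ for~$k<0$. For~$a\in\ZZ^n$ we put~$|a|=\sum_j a_j$, and~$\one=(1,\dotsc,1)$.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Regular tensors}
As in \cite{BP,VdB} we use~$\ZZ$-algebras. Let~$V$ be an~$n$-dimensional vector space over a field, and let~$G=\GL(V)^n$ act on~$V^{\otimes n}$. Let~$w\in V^{\otimes n}$ be nonzero, and index its tensor factors by~$\ZZ/n$. For~$0\leq p\leq n$ let~$W_{i,i+p}\subseteq V^{\otimes p}$ be the span of the contractions of~$w$ which retain the factors~$i+1,\dotsc,i+p$, in this order. Let~$A(w)$ be the quadratic~$\ZZ$-algebra with generators~$A_{i,i+1}=V$ and relations~$W_{i,i+2}$.

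\begin{definition}
The tensor~$w$ is \emph{regular} if~$\dim W_{i,i+p}=\binom np$ for all~$i,p$, and the Koszul complexes
\begin{equation}
\label{equation:koszul}
0\to A_{i,j-n}\otimes W_{j-n,j}\to\dotsb\to A_{i,j-1}\otimes W_{j-1,j}\to A_{i,j}\to0
\end{equation}
are exact for all~$i<j$. We say that~$w$ \emph{degenerates} to~$w'$ if~$[w']$ lies in the closure of~$G\cdot[w]$.
\end{definition}

If~$w$ is regular then~$\dim A_{i,i+k}=h(k)$. The superpotential of a quantum polynomial algebra with relations~$R$ is a generator~$w$ of the line~$\bigcap_i V^{\otimes i}\otimes R\otimes V^{\otimes(n-2-i)}$. It is cyclic up to the Nakayama automorphism and its contractions give the Koszul complex \cite{BSW}. Hence it is regular, and~$A(w)$ is the~$\ZZ$-algebra associated to the graded algebra. A Zhang twist by an automorphism moves~$w$ within its~$G$-orbit.

Let~$\mathcal{Z}\subseteq\PP(V^{\otimes n})$ be the closed subset given by~$\dim W_{i,i+p}\leq\binom np$ and $\dim A_{i,i+k}\geq h(k)$ for all~$i,p,k$.

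\begin{lemma}
\label{lemma:generisation}
The regular locus is a countable intersection of~$G$-invariant open subsets of~$\mathcal{Z}$. In particular, a point of~$\mathcal{Z}$ which degenerates to a regular tensor is regular.
\end{lemma}

\begin{proof}
On~$\mathcal{Z}$, equality in one of the defining inequalities is an open condition. Where the terms of \eqref{equation:koszul} have the expected dimension they form vector bundles, and exactness is open.
\end{proof}

\subsection{Models and heights}
Suppose that the ground field is the fraction field of a valuation ring. A \emph{lattice} is the span over this ring of a basis, and a \emph{model} is a tuple~$M=(M_i)_{i\in\ZZ/n}$ of lattices in~$V$. Some multiple of~$w$ is primitive in~$M_1\otimes\dotsb\otimes M_n$, and its reduction is the \emph{limit} of~$w$ in~$M$. We call~$M$ a \emph{regular model} of~$w$ if both~$w$ and its limit are regular.

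For a regular model the construction of~$A(w)$ can be carried out over the valuation ring. All dimensions agree in the two fibres, so we obtain lattices in the spaces~$A_{i,j}$ and~$W_{i,j}$ which reduce to the corresponding spaces for the limit. By Nakayama's lemma \eqref{equation:koszul} is an exact complex of lattices. The primitive multiple of~$w$ is a perfect pairing between the duals of the lattices in~$W_{i,i+n-1}$ and~$W_{i+n-1,i+n}=V$.

\begin{lemma}
\label{lemma:lifting}
Let~$A$ be a quantum polynomial algebra whose superpotential has as a limit the superpotential of a quantum polynomial algebra~$B$. If~$B$ satisfies (P), then so does~$A$.
\end{lemma}

\begin{proof}
Graded modules only depend on the~$\ZZ$-algebra, and (P) may be tested on graded modules and homogeneous elements \cite{Lev}. Intersect a submodule of a finitely generated free~$A$-module with the lattice, and reduce. This preserves inclusions and Hilbert functions, so~$A$ is noetherian. A product of primitive elements has nonzero reduction, so~$A$ is a domain.

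In the same way a finitely generated graded module~$N$ has a lattice with finitely generated reduction~$\overline{N}$. A finite free resolution of~$\overline{N}$ lifts to this lattice, so~$\dim\Ext^i(N,A)\leq\dim\Ext^i(\overline{N},B)$ in each degree. Therefore
\[
\GK\Ext^i(N,A)\leq n-i,\qquad\Ext^i(N,A)=0\quad\text{for }i<n-\GK N,
\]
as these hold for~$B$. Together they give the Auslander condition. The alternating sum of the Hilbert series of the~$\Ext^i(N,A)$ is~$\pm t^{-n}H_N(t^{-1})$. Comparing pole orders at~$t=1$ shows that~$\Ext^i(N,A)\neq0$ for~$i=n-\GK N$.
\end{proof}

Now work over~$K$, and fix~$0\neq\omega\in\bigwedge^nV$. A lattice defines a norm, of which it is the unit ball. The \emph{height} of~$w$ in the model~$M$ is
\[
H(w,M)=\log|w|_M-\frac1n\sum_{i=1}^n\log|\omega|_{M_i}.
\]
Invariants, semistability and closed orbits will always refer to~$\SL(V)^n$.

\begin{lemma}
\label{lemma:git}
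Suppose that all invariants take the same value on~$w$ and~$w'$, and that the limit of~$w'$ in~$M'$ is semistable. Then~$H(w,M)\geq H(w',M')$ for every~$M$. If equality holds, then the limit of~$w$ in~$M$ is semistable, and the two limits have the same image in the GIT quotient.
\end{lemma}

\begin{proof}
Write the primitive multiple of~$w$ in bases of the~$M_i$. A homogeneous invariant~$f$ with complex coefficients takes the value~$c^{\deg f}f(w)\in\cO$ on these coordinates, where~$c$ is independent of~$f$ and~$\log|c|=-H(w,M)$. Define~$c'$ likewise. For some nonconstant~$f$ the value~$c'^{\deg f}f(w)$ is a unit, so~$|c|\leq|c'|$. If~$|c|=|c'|$, then the invariants of the two limits agree after rescaling one of them.
\end{proof}

\subsection{Sklyanin algebras and standard algebras}
Let~$E$ be an elliptic curve over an algebraically closed field,~$\tau\in E$, $m\geq3$ and~$\cL=\cO_E(m\cdot0)$. The \emph{Sklyanin algebra}~$\Skl_m(E,\tau)$ is generated by~$\mathrm{H}^0(E,\cL)$. Its nonzero quadratic relations are the sections of~$\cL\boxtimes\cL$ with divisor of the form
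\begin{equation}
\label{equation:relations}
\{y_1-y_2=(m-2)\tau\}+\pi^*D,\qquad\pi(y_1,y_2)=\{y_1+\tau,y_2-\tau\}\in\Sym^2E,
\end{equation}
with~$D$ effective. Tate--Van den Bergh \cite{TV} prove, in any characteristic, that it is a quantum polynomial algebra, and that it is finite over its centre if~$\tau$ is torsion.

Its superpotential~$w_\tau\in\mathrm{H}^0(E^m,\cL^{\boxtimes m})$ has divisor
\begin{equation}
\label{equation:divisor}
\{y_1+\dotsb+y_m=0\}+\sum_{i<j}\{y_i-y_j=(m-2(j-i))\tau\}.
\end{equation}
Indeed, for~$\tau=0$ this is the divisor of the alternating tensor. Its linear equivalence class is independent of~$\tau$ because~$\sum_{d=1}^{m-1}(m-2d)=0$. In any two consecutive variables, the others being general, it has the form \eqref{equation:relations}.

The divisor \eqref{equation:divisor} is invariant under cyclic rotation, and under simultaneous translation by~$E[m]$. So~$w_\tau$ is an eigenvector for the rotation and, in characteristic zero, for a finite Heisenberg group acting irreducibly on~$\mathrm{H}^0(E,\cL)$.

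Let~$B_1,\dotsc,B_e$ be quantum polynomial algebras, generated by spaces~$V_\alpha$ of dimension~$m_\alpha$ and with superpotentials~$w_\alpha$. Their \emph{skew tensor product}~$B$ is generated by~$V=\bigoplus V_\alpha$, with the additional relations~$xy=q_{\alpha\beta}yx$ for~$x\in V_\alpha$, $y\in V_\beta$, $\alpha\neq\beta$. Choose~$r_{\alpha\beta}$ with~$r_{\alpha\beta}^2=q_{\alpha\beta}$, $r_{\alpha\beta}r_{\beta\alpha}=1$ and~$r_{\alpha\alpha}=1$. Then~$B$ is a quantum polynomial algebra with superpotential
\begin{equation}
\label{equation:shuffle}
w_B=\sum_\sigma\sgn(\sigma)\prod_{i<j}r_{\alpha_i\alpha_j}^{-1}\cdot\sigma(w_1\otimes\dotsb\otimes w_e).
\end{equation}
Here~$\sigma$ runs over the shuffles, and~$\alpha_i$ is the index of the factor which~$\sigma$ puts in position~$i$.

\begin{definition}
The algebra~$B$ is \emph{standard} if each~$B_\alpha$ is a Sklyanin algebra or a polynomial ring in one variable. It is \emph{generalised standard} if we also allow Zhang twists of skew polynomial rings by monomial automorphisms as factors.

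Let~$B$ be standard, and give each~$V_\alpha$ an integer weight. A \emph{filtered deformation} of~$B$ is a regular tensor of the form~$w_B+(\text{terms of lower weight})$. We let~$\mathcal{X}_n$ be the Zariski closure of the union of the~$G$-orbits of all such tensors.
\end{definition}

\begin{lemma}
\label{lemma:standard}
Generalised standard algebras satisfy (P).
\end{lemma}

\begin{proof}
The defining data live over a finitely generated subring of~$\CC$. A homomorphism from this ring to~$\overline{\mathbb{F}}_p$ extends to a valuation ring of~$\CC$, so by lemma~\ref{lemma:lifting} we may work over~$\overline{\mathbb{F}}_p$. There each factor is finite over its centre and the~$q_{\alpha\beta}$ are roots of unity, so~$B$ is finite over a finitely generated central subalgebra. A connected graded noetherian PI algebra of finite global dimension satisfies (P) by Stafford--Zhang \cite{SZ}.
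\end{proof}

\begin{lemma}
\label{lemma:closed}
Over~$\CC$, let~$0\neq v\in V^{\otimes n}$ be a sum of terms each having exactly~$m_\alpha$ factors in~$V_\alpha$. Suppose that~$v$ is an eigenvector for the rotation, and for finite groups acting irreducibly on the~$V_\alpha$. Then the orbit of~$v$ is closed.
\end{lemma}

\begin{proof}
Choose an invariant Hermitian metric making the~$V_\alpha$ orthogonal, with $\|v\|=1$. Let~$\rho_i$ be the partial trace of~$vv^*$ over all factors but the~$i$th. It commutes with the finite groups and with the unitary scalars on each~$V_\alpha$, so it is a scalar on each~$V_\alpha$. It is independent of~$i$, and~$\sum_i\operatorname{tr}(\rho_i|_{V_\alpha})=m_\alpha$. Hence~$\rho_i=\frac1n\mathrm{id}$. So the moment map vanishes at~$v$, and the orbit is closed \cite{KN}.
\end{proof}

\section{A description of regular limits}
\label{section:description}

\subsection{The determinant of the Koszul complex}
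An exact complex of finite-dimensional~$K$-vector spaces, with a volume element~$\delta_p$ in the top exterior power of each term, has a determinant in~$K^\times$ \cite{KM}. If this determinant is a unit, and the complex is spanned by an exact complex of lattices, then~$\sum_p(-1)^p\log|\delta_p|=0$ for the norms defined by these lattices. Applied to \eqref{equation:koszul} this will give a recursion of the following shape.

\begin{lemma}
\label{lemma:recursion}
Let~$\mu_k$ and~$\nu_0,\dotsc,\nu_n$ be real numbers, with~$\nu_0=0$ and~$\mu_k=0$ for~$k\leq0$. Suppose that for all~$k\geq1$
\begin{equation}
\label{equation:recursion}
\sum_{p=0}^n(-1)^p\left(\binom np\mu_{k-p}+h(k-p)\nu_p\right)=0.
\end{equation}
If~$\mu_k=O(k^dh(k))$ with~$0\leq d\leq n$, then~$\nu_p/\binom np$ is a polynomial in~$p$ of degree at most~$d$.
\end{lemma}

\begin{proof}
We have~$\sum_p\nu_p(-t)^p=-(1-t)^{2n}\sum_k\mu_kt^k$, which is~$O((1-t)^{n-d})$ as~$t\to1^-$. So the left-hand side is divisible by~$(1-t)^{n-d}$. The polynomials of degree at most~$n$ with this property are spanned by
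\[
\sum_p\binom np\binom pj(-t)^p=\binom nj(-t)^j(1-t)^{n-j},\qquad0\leq j\leq d.\qedhere
\]
\end{proof}

\begin{theorem}
\label{theorem:unique}
All regular models of a regular tensor~$w$ over~$K$ have the same height. Hence if one regular limit of~$w$ is semistable, then all are, and they have the same image in the GIT quotient.
\end{theorem}

\begin{proof}
Let~$M$ and~$M'$ be regular models. Take volume elements generating the lattices coming from~$M'$, and measure them with the lattices coming from~$M$. Let~$\mu_k$ and~$\nu_p$ be the logarithms of these norms for~$A_{i,i+k}$ and~$W_{i,i+p}$, averaged over~$i\in\ZZ/n$. They satisfy \eqref{equation:recursion}. The two lattices in~$A_{i,i+k}$ are images of~$k$-fold tensor products, so their norms differ by a factor~$e^{O(k)}$. Thus~$\mu_k=O(kh(k))$, and~$\nu_p/\binom np$ is linear. This gives~$\nu_n=\nu_1$, which says that~$H(w,M)=H(w,M')$. Now apply lemma~\ref{lemma:git}.
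\end{proof}

For example, a regular tensor with closed orbit cannot degenerate to a regular tensor in another~$G$-orbit, since each would degenerate to the other. So the only regular limit of a family of commutative projective spaces is the commutative projective space.

\subsection{Frames}
Theorem~\ref{theorem:unique} is only useful once some regular model is known. We now compute the height of a regular model without having a second one.

Let~$v$ be the superpotential of a quantum polynomial algebra over~$K$ in~$m$ variables, and let~$\omega$ be a volume element on its generators. Suppose we have bases~$x_1(a),\dotsc,x_m(a)$ of the generators, for~$a\in\ZZ^m$. To a word~$u=j_1\dotsm j_k$ we associate the \emph{path}
\[
x_u(a)=x_{j_1}(a)\otimes x_{j_2}(a+e_{j_1})\otimes\dotsb\otimes x_{j_k}(a+e_{j_1}+\dotsb+e_{j_{k-1}}).
\]
For fixed~$a$ the paths of length~$k$ form a basis of the~$k$th tensor power.

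\begin{definition}
The bases~$x_j(a)$ form a \emph{frame} for~$(v,\omega)$ if the following conditions hold.
\begin{enumerate}
\item The transition matrices to a fixed basis, and their inverses, are bounded.
\item The relations are spanned by the~$x_{ij}(a)-x_{ji}(a)$, for each~$a$. Consequently $\sum_\sigma\sgn(\sigma)x_{\sigma(1)\dotsm\sigma(m)}(a)=\gamma(a)v$ for a scalar~$\gamma(a)$.
\item The three functions
\[
\log\Bigl|\bigwedge\nolimits_jx_j(a)/\omega\Bigr|,\qquad\log\Bigl|\bigwedge\nolimits_jx_j(a-e_j)/\omega\Bigr|,\qquad\log|\gamma(a)|
\]
are bounded, and every translation invariant mean on~$\ZZ^m$ takes the same value on them.
\end{enumerate}
\end{definition}

The polynomial ring in one variable~$x$ has the constant frame, with~$v=\omega=x$.

\begin{proposition}
\label{proposition:height}
Let~$B$ be a standard algebra over~$K$ such that~$w_B$ is an eigenvector for the rotation. Suppose that each~$(w_\alpha,\omega_\alpha)$ has a frame, and put~$\omega=\bigwedge_\alpha\omega_\alpha$. Let~$w$ be a filtered deformation of~$B$. Then~$H(w,M)=0$ for every regular model~$M$ of~$w$.
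\end{proposition}

\begin{proof}
\emph{Step 1: reference bases.}
Divide~$\{1,\dotsc,n\}$ into consecutive blocks of sizes~$m_\alpha$, and write~$r_{ij}=r_{\alpha\beta}$ for~$i,j$ in blocks~$\alpha,\beta$. The frames combine to bases~$x_j(a)$ of~$V$ for~$a\in\ZZ^n$, where~$x_j(a)$ only depends on the coordinates of~$a$ in the block of~$j$. For a word~$u=j_1\dotsm j_k$ put
\[
\psi_a(u)=\prod_{l<l'}r_{j_lj_{l'}}^{-1}\cdot x_u(a).
\]
The isomorphism~$\psi_a\colon(K^n)^{\otimes k}\to V^{\otimes k}$ carries the commutators in any two consecutive positions onto the relations of~$B$. So it identifies~$\Sym^kK^n$ with~$B_k$, and~$\bigwedge^pK^n$ with the~$p$th term~$W_p$ of the Koszul dual coalgebra of~$B$. The monomials~$u^b$ and the wedge products~$u_S$, for~$S\subseteq\{1,\dotsc,n\}$, thus give \emph{reference bases} of~$B_k$ and~$W_p$ at~$a$.

Put~$r(b,b')=\prod r_{ij}^{b_ib'_j}$. For words of multidegrees~$b$ and~$b'$ we have
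\begin{equation}
\label{equation:concatenation}
\psi_a(uu')=r(b,b')^{-1}\psi_a(u)\otimes\psi_{a+b}(u').
\end{equation}
So in the bases~$r(b,S)^{-1}\psi_a(u^b)\otimes\psi_{a+b}(u_S)$ the Koszul complex of~$B$ is that of the polynomial ring, whose determinant in positive degrees is~$\pm1$. The factors~$r(b,S)$ do not change the volume elements. Indeed, in each term the sum of all~$b$ and the sum of all~$S$ are multiples of~$\one$, and~$r(\one,\one)=1$.

The weights filter the spaces~$A_{i,i+k}$ and~$W_{i,i+p}$ of~$w$. Since~$w_B$ is an eigenvector for the rotation, the associated graded of~$W_{i,i+p}$ contains~$W_p$, and that of~$A_{i,i+k}$ is a quotient of~$B_k$. By dimension both are equalities. So the reference bases define volume elements on these spaces, and the determinant of \eqref{equation:koszul} equals that of its associated graded.

\emph{Step 2: the recursion.}
Put~$i=|a|$. Let~$\mu_k(a)$ and~$\nu_p(a)$ be the logarithmic norms of the reference volume elements of~$A_{i,i+k}$ and~$W_{i,i+p}$ at~$a$, for the lattices coming from~$M$. By step~1, for~$k\geq1$,
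\[
\sum_p(-1)^p\Biggl(\binom np\mu_{k-p}(a)+\sum_{b\in\mathbb{N}^n,\ |b|=k-p}\nu_p(a+b)\Biggr)=0.
\]
The functions~$\nu_p(a)$ are bounded by condition~1, and so is each~$\mu_k(a)$ by the recursion. Apply an invariant mean on~$\ZZ^n$. The resulting numbers~$\mu_k,\nu_p$ satisfy \eqref{equation:recursion}.

\emph{Step 3: the estimate~$\mu_k=O(k^2h(k))$.}
By condition~1 the lattice spanned by the paths of length~$k$ and the lattice~$M_{i+1}\otimes\dotsb\otimes M_{i+k}$ agree up to a factor~$e^{O(k)}$, uniformly in~$a$. The paths of nondecreasing words form a basis of~$A_{i,i+k}$, which lifts the reference basis up to scalars of size~$e^{O(k^2)}$. So it suffices to show that every path has coordinates of size at most~$e^{O(k^2)}$ in this basis.

The relations of~$B$ lift to~$W_{l,l+2}$ by linear maps, which only depend on~$l$ modulo~$n$. So there is a constant~$C$ with the following property. If~$u'$ is obtained from~$u$ by reordering two consecutive letters~$j>j'$, then in~$A_{i,i+k}$
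\[
x_u(a)=r_{jj'}^2x_{u'}(a)+\sum_{u''}c_{u''}x_{u''}(a),\qquad|r_{jj'}^2|\leq e^C,\quad|c_{u''}|\leq e^{Ck},
\]
where each~$u''$ has lower weight than~$u$. The sum arises by inserting the lower terms of the relation, and expanding the remaining factors in the appropriate bases. This expansion preserves blocks, so the sequences of blocks of~$u$ and~$u''$ differ in at most two places.

Let~$I(u)$ be the number of pairs of letters of~$u$ which are out of order and lie in different blocks. Let~$d(u)$ be the weight of~$u$ minus the least weight of a word of length~$k$. We claim that the coordinates of~$x_u(a)$ have size at most
\[
\exp\bigl(C\,I(u)+3Ck\,d(u)\bigr).
\]
Use induction on~$d(u)$, and then on the number of all inversions of~$u$. If~$j,j'$ lie in one block then~$r_{jj'}=1$ and~$I(u')=I(u)$. Otherwise~$I(u')=I(u)-1$. For the other terms~$I(u'')\leq I(u)+2k$ and~$d(u'')\leq d(u)-1$. The claim follows from the ultrametric inequality. As~$I(u)\leq k^2$ and~$d(u)=O(k)$, it gives the estimate.

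\emph{Step 4: duality.}
By lemma~\ref{lemma:recursion} we have~$\nu_p/\binom np=c_1p+c_2p^2$. Put $\gamma=\prod_\alpha\gamma_\alpha$. By \eqref{equation:shuffle} and \eqref{equation:concatenation},
\[
\gamma(a)w_B=\psi_a(u_{\{1,\dotsc,n\}})=\sum_j\pm r(\one-e_j,e_j)^{-1}\,\psi_a(u_{\{1,\dotsc,n\}\setminus\{j\}})\otimes x_j(a+\one-e_j),
\]
and the product of the~$n$ coefficients is~$\pm1$. The rotation of~$w$ is an element of~$W_{i,i+n-1}\otimes V$. Its determinant equals that of its leading term, which is~$w_B$ up to a root of unity. Its primitive multiple is a perfect pairing of lattices, so
\[
n\nu_n(a)=\nu_{n-1}(a)+\log\Bigl|\bigwedge\nolimits_jx_j(a+\one-e_j)\Bigr|_{M_i}.
\]
Taking means and using condition~3 gives~$n\nu_n=\nu_{n-1}+\nu_1$. This forces~$c_2=0$, and so~$\nu_n=\nu_1$. Let~$\kappa$ be the mean of~$\log|\gamma|$. Then~$\nu_n=\kappa+\log|w|_M$, and by condition~3 we have~$\nu_1=\kappa+\frac1n\sum_i\log|\omega|_{M_i}$. Hence~$H(w,M)=0$.
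\end{proof}

\section{Limits of standard algebras and their deformations}
\label{section:limits}

\subsection{Frames for Sklyanin algebras}
An elliptic curve~$E$ over~$K$ either has good reduction or is a Tate curve~$K^\times/Q^\ZZ$. In the second case put~$\ell=-\log|Q|>0$ and~$\xi(y)=\log|y|/\log|Q|\in\mathbb{Q}/\ZZ$. In both cases let~$E_1\subseteq E(K)$ be the kernel of reduction.

Let~$N$ be minus the N\'eron local height. It is even and bounded above. For a suitable additive constant its values outside~$E_1$ are
\begin{equation}
\label{equation:neron}
N(y)=0,\qquad\text{resp.}\qquad N(y)=-\tfrac\ell2\bigl(\xi(y)-\tfrac12\bigr)^2\quad\text{with }0\leq\xi(y)<1,
\end{equation}
see \cite[\S VI.4]{Sil}. Give~$\cL$ the metric in which its canonical section has logarithmic norm~$mN$. N\'eron functions are additive, and compatible with homomorphisms and translations up to constants \cite[chapter~11, \S1]{Lang}. So if a section~$f$ of~$\cL^{\boxtimes k}$ has divisor~$\sum_l\{\varphi_l(y)=\zeta_l\}$, for homomorphisms~$\varphi_l\colon E^k\to E$, then
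\[
\log\|f(y)\|=\sum_lN(\varphi_l(y)-\zeta_l)+\text{constant}.
\]
We call~$f$ \emph{normalised} if the constant is zero. From now on~$w_\tau$ is normalised, and~$\omega$ is the volume element corresponding to the normalised alternating tensor.

\begin{proposition}
\label{proposition:frame}
The pair~$(w_\tau,\omega)$ has a frame.
\end{proposition}

\begin{proof}
As~$E(K)/E_1$ is uncountable, we can choose~$p_1,\dotsc,p_m$ such that the sets~$p_i-p_j+\ZZ\tau$ for~$i\neq j$ and~$\sum_j p_j+\ZZ\tau$ avoid~$E_1$. Put
\[
p_j(a)=p_j+(2|a|-ma_j)\tau,\qquad\Sigma(a)=\sum_jp_j(a)=\sum_jp_j+m|a|\tau.
\]
The functions~$f_{jl}(a)=N(p_j(a)-p_l(a))$ and~$g(a)=N(\Sigma(a))$ are bounded. Let~$x_j(a)$ be a normalised section of~$\cL$ vanishing at~$p_l(a)$ for all~$l\neq j$. Its last zero is~$p_j(a)-\Sigma(a)$, so
\begin{equation}
\label{equation:diagonal}
\log\|x_j(a)(p_j(a))\|=\sum_{l\neq j}f_{jl}(a)+g(a).
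\end{equation}
The supremum norm on sections is equivalent to any lattice norm. Normalised sections are bounded for it. The dual basis of the~$x_j(a)$ is given by evaluation at the~$p_j(a)$, and is bounded by \eqref{equation:diagonal}. This proves condition~1.

For condition~2, fix~$i\neq j$ and let~$D=\sum_{l\neq i,j}[p_l(a)]$. The divisors of~$x_i(a)$ and~$x_j(a)$ are~$D+F_i$ and~$D+F_j$, where~$F_i\neq F_j$ are the divisors of sections~$t_i,t_j$ of one line bundle of degree two. The divisor of~$x_j(a+e_i)$ is the translate of~$D$ by~$2\tau$, plus the translate of~$F_j$ by~$-(m-2)\tau$. The same holds with~$i$ and~$j$ exchanged. Now~$t_i\boxtimes t_j-t_j\boxtimes t_i$ vanishes exactly on the diagonal and on one fibre of the sum map. Hence there is a scalar~$c_{ij}(a)$ for which~$x_{ij}(a)-c_{ij}(a)x_{ji}(a)$ has a divisor of the form \eqref{equation:relations}. These~$\binom m2$ relations are independent, so they span all relations.

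The two paths have the same norm along~$y_1-y_2=(m-2)\tau$, so~$c_{ij}(a)$ is a unit. The nondecreasing paths of length three span the degree three part of the algebra, so by dimension they are nonzero in it. Therefore~$c$ is a~$2$-cocycle with values in~$\cO^\times$ on the cubical complex with vertex set~$\ZZ^m$. This complex is contractible, so rescaling the~$x_j(a)$ by units makes~$c=1$.

For condition~3, evaluate~$\bigwedge_jx_j(a)$ and~$\omega$ at~$(p_1(a),\dotsc,p_m(a))$. By \eqref{equation:diagonal} and \eqref{equation:divisor} the first function is~$\sum_{j<l}f_{jl}(a)+(m-1)g(a)$. The section~$x_j(a-e_j)$ vanishes at~$p_l(a)-2\tau$ for~$l\neq j$. So the second function is given by the same formula, with~$g(a-2e_1)$ in place of~$g(a)$.

Finally put~$y_j=p_j(a+e_1+\dotsb+e_{j-1})=p_j(a)+2(j-1)\tau$. The only path starting at~$a$ which is nonzero at~$y$ is~$x_{1\dotsm m}(a)$. By \eqref{equation:diagonal}, its logarithmic norm at~$y$ is a sum of two translates of each~$f_{jl}$ with~$j<l$, and~$m$ translates of~$g$. On the other hand
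\[
\log\|w_\tau(y)\|=\sum_{j<l}f_{jl}(a+e_j)+g(a+(m-1)e_1).
\]
So~$\log|\gamma|$ has the same mean as the other two functions.
\end{proof}

\subsection{Limits of Sklyanin algebras}

\begin{proposition}
\label{proposition:sklyanin}
There is a Heisenberg invariant lattice~$M'\subseteq\mathrm{H}^0(E,\cL)$ such that~$|w_\tau|_{M'}\geq|\omega|_{M'}$. Equality holds exactly in the following cases.
\begin{enumerate}
\item $E$ has good reduction. The limit is then a Sklyanin algebra.
\item $E$ is a Tate curve and~$\xi(m\tau)=0$. The limit is then a Zhang twist of a skew polynomial ring by a monomial automorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
If~$E$ has good reduction we take the sections over the smooth model. By \eqref{equation:neron} normalised sections are primitive, and \eqref{equation:divisor} specialises to the same divisor on the special fibre.

Let~$E$ be a Tate curve. The sections of~$\cL$ are the Laurent series with~$f(Qy)=(-y)^{-m}f(y)$. They have the basis
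\[
\theta_j=\sum_{d\equiv j\bmod m}\pm Q^{d(d-m)/2m}y^d,\qquad j\in\ZZ/m,
\]
on which the Heisenberg group acts by monomial matrices whose nonzero entries are roots of unity. Let~$M'$ be its~$\cO$-span. At a point~$y$, the largest of all the monomials above is the one with~$d$ nearest to~$m/2-m\xi(y)$.

Fix~$\xi_0\in\mathbb{Q}$ with~$2m\xi_0\notin\ZZ$, and let~$y_j$ be any points with~$\xi(y_j)=\xi_0+j/m$. The evaluations at~$y_1,\dotsc,y_m$, rescaled to have norm one, reduce to nonzero multiples of the~$m$ coordinate functionals. So they form a basis of the dual lattice, and
\begin{equation}
\label{equation:comparison}
\log|w_\tau|_{M'}-\log|\omega|_{M'}\geq\log\|w_\tau(y)\|-\log\|\omega(y)\|.
\end{equation}

Adding an~$m$-torsion point to~$\tau$ replaces~$w_\tau$ by~$(g\otimes g^2\otimes\dotsb\otimes g^m)w_\tau$ for an element~$g$ of the Heisenberg group, as one sees from \eqref{equation:divisor}. This is a Zhang twist by a monomial automorphism, and it preserves both~$M'$ and the normalisation. So we may assume that~$\xi(\tau)=\epsilon/m$ with~$0\leq\epsilon<1$. For~$d=j-i>0$ we then have
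\[
-\xi\bigl(y_i-y_j-(m-2d)\tau\bigr)=\tfrac12+(1-2\epsilon)\bigl(\tfrac dm-\tfrac12\bigr)\in(0,1).
\]
By \eqref{equation:divisor} and \eqref{equation:neron}, the right-hand side of \eqref{equation:comparison} equals
\[
2\ell\,\epsilon(1-\epsilon)\sum_{i<j}\Bigl(\frac{j-i}m-\frac12\Bigr)^2.
\]
Since~$m\geq3$, this is positive if~$\epsilon\neq0$.

Suppose that~$\epsilon=0$. Construct the frame of proposition~\ref{proposition:frame} from points with~$\xi(p_j)=\xi_0+j/m$, so that~$\xi(p_j(a))$ is independent of~$a$. The evaluations dual to the paths, rescaled to have norm one, form a basis of the dual of~$M'^{\otimes m}$. They reduce to multiples of the coordinate functionals.

By condition~2 the tensor~$w_\tau$ is killed by those belonging to a word with a repeated letter. At the other evaluation points~$\|w_\tau\|=\|\omega\|$ by \eqref{equation:neron}. Hence~$|w_\tau|_{M'}=|\omega|_{M'}$, and the limit is~$\sum_\sigma c_\sigma\theta_{\sigma(1)}\otimes\dotsb\otimes\theta_{\sigma(m)}$, summed over all permutations, with every~$c_\sigma\neq0$.

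The relations in condition~2, made primitive, reduce to nonzero combinations of~$\theta_i\otimes\theta_j$ and~$\theta_j\otimes\theta_i$, one for each pair. These span the reduction of the space of relations. As all~$c_\sigma$ are nonzero, both terms occur in each of them. So the limit is the superpotential of a skew polynomial ring.
\end{proof}

\subsection{Limits of filtered deformations}

\begin{proposition}
\label{proposition:limit}
Let~$w$ be a filtered deformation of a standard algebra~$B$ over~$K$. Then every regular limit of~$w$ is semistable, and degenerates to the superpotential of a generalised standard algebra.
\end{proposition}

\begin{proof}
The rotation multiplies a term of \eqref{equation:shuffle} by a scalar which only depends on the block of the letter being moved. Twisting~$B$ by the automorphism which is a scalar~$t_\alpha$ on~$V_\alpha$ changes these scalars by~$t_\alpha^{\pm n}$, up to a common factor. It preserves the factors~$B_\alpha$ and the weights. So after acting by an element of~$G$ we may assume that~$w_B$ is an eigenvector for the rotation. Normalise the~$w_\alpha$ and~$\omega_\alpha$, rescaling~$w$ accordingly. By propositions~\ref{proposition:height} and~\ref{proposition:frame}, a regular model~$M$ has~$H(w,M)=0$.

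Let~$M'_\alpha$ be the lattice from proposition~\ref{proposition:sklyanin}, or any lattice if~$m_\alpha=1$. Let~$M'$ be the constant model~$\bigoplus_\alpha M'_\alpha$. Distinct shuffles lie in distinct summands of~$M'^{\otimes n}$, so
\begin{equation}
\label{equation:total}
H(w_B,M')=\sum_\alpha\log\frac{|w_\alpha|_{M'_\alpha}}{|\omega_\alpha|_{M'_\alpha}}+\max_\sigma\log\Bigl|\prod_{i<j}r_{\alpha_i\alpha_j}^{-1}\Bigr|.
\end{equation}
The terms of the sum are nonnegative. Reversing the sequence~$\alpha_1,\dotsc,\alpha_n$ inverts the product, so the maximum is nonnegative too. If it is zero then all these products are units. Exchanging two adjacent letters shows that the~$q_{\alpha\beta}$ are then units.

The limit of~$w_B$ in~$M'$ satisfies the hypotheses of lemma~\ref{lemma:closed}, so its orbit is closed and it is semistable. The tensors~$w_B$ and~$\omega$ have the same weight. So~$w_B$ is the limit of~$w$ under a one-parameter subgroup of~$\SL(V)$, and the two have the same invariants. Lemma~\ref{lemma:git} now gives
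\[
0=H(w,M)\geq H(w_B,M')\geq0.
\]
So every term in \eqref{equation:total} vanishes. By proposition~\ref{proposition:sklyanin}, the limit of~$w_B$ in~$M'$ is the superpotential of a generalised standard algebra. By lemma~\ref{lemma:git} the limit of~$w$ in~$M$ is semistable with the same image in the GIT quotient. Hence it degenerates to this closed orbit.
\end{proof}

Applying the proof to a single factor gives the following criterion.

\begin{corollary}
\label{corollary:criterion}
The algebra~$\Skl_m(E,\tau)$ over~$K$ has a regular limit if and only if~$E$ has good reduction or~$\xi(m\tau)=0$.
\end{corollary}

\begin{proof}[Proof of theorem~\ref{theorem:main}]
By lemma~\ref{lemma:generisation}, a tensor~$w_B+(\text{lower terms})$ is regular if and only if it lies in~$\mathcal{Z}$. The spaces of lower terms are sums of products of the~$V_\alpha$, so there are finitely many of them. Hence the~$G$-translates of filtered deformations are parametrised by a scheme of finite type. Every point of~$\mathcal{X}_n$ is therefore a limit of a filtered deformation over~$K$. If it is regular, proposition~\ref{proposition:limit} applies. The converse follows from lemma~\ref{lemma:generisation}, because~$\mathcal{X}_n\subseteq\mathcal{Z}$.

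Generalised standard algebras form finitely many algebraic families, and orbit closures vary constructibly. So the regular locus of~$\mathcal{X}_n$ is constructible. Its complement is also a countable union of closed subsets, by lemma~\ref{lemma:generisation}. As~$\CC$ is uncountable, this complement is closed.

Finally, let~$A$ be a quantum polynomial algebra with superpotential in~$\mathcal{X}_n$. We have shown that the superpotential of~$A\otimes K$ has a generalised standard limit. By lemmas~\ref{lemma:lifting} and~\ref{lemma:standard} the algebra~$A\otimes K$ satisfies (P), and hence so does~$A$.
\end{proof}

\subsection{Noncommutative \texorpdfstring{$\PP^3$}{P3}'s}
We use the following result of Pym \cite[theorem~1.1 and \S2.2]{Pym}. Every sufficiently small deformation of~$\CC[x_0,\dotsc,x_3]$ as a quantum polynomial algebra is a Zhang twist of a Calabi--Yau algebra, whose relations lie in the closure of the~$\GL_4$-orbit of one of the six families of normal forms in table~\ref{table:pym}.

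\begin{proof}[Proof of theorem~\ref{theorem:P3}]
For the weights in table~\ref{table:pym}, the leading terms of the relations of a general normal form define a standard algebra. So its superpotential lies in~$\mathcal{X}_4$. The line spanned by the superpotential of a quantum polynomial algebra depends algebraically on the relations, and~$\mathcal{X}_4$ is closed and~$G$-invariant. By Pym's result, all fibres in an analytic neighbourhood of the commutative one therefore have their superpotential in~$\mathcal{X}_4$. This neighbourhood is Zariski dense in the base, so the same holds for every fibre. Now apply theorem~\ref{theorem:main}.
\end{proof}

In particular~$\qgr A$ is a noetherian abelian category for all these algebras. Its Hochschild cohomology is bounded by that of an algebra from a short list.

\begin{corollary}
Let~$A$ be a quantum polynomial algebra with superpotential in~$\mathcal{X}_n$, and let~$B$ be a generalised standard algebra to which it degenerates. Then~$\dim\HH^i_{\mathrm{ab}}(\qgr A)\leq\dim\HH^i_{\mathrm{ab}}(\qgr B)$ for all~$i$.
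\end{corollary}

\begin{proof}
The category~$\qgr A$ is derived equivalent to the finite-dimensional algebra~$\bigoplus_{1\leq i\leq j\leq n}A_{i,j}$ \cite{MM}, which therefore computes its Hochschild cohomology \cite{LV,Bel}. A regular model gives a flat degeneration of this algebra to the one for~$B$, and we conclude by semicontinuity.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AOU} T.~Abdelgadir, S.~Okawa and K.~Ueda. Compact moduli of noncommutative projective planes. arXiv:1411.7770.
\bibitem{AS} M.~Artin and W.~Schelter. Graded algebras of global dimension 3. \emph{Adv. Math.} 66 (1987).
\bibitem{ATV1} M.~Artin, J.~Tate and M.~Van den Bergh. Some algebras associated to automorphisms of elliptic curves. In \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990.
\bibitem{ATV2} M.~Artin, J.~Tate and M.~Van den Bergh. Modules over regular algebras of dimension 3. \emph{Invent. Math.} 106 (1991).
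\bibitem{BH} K.~Behrend and J.~Hwang. On the stability of regular algebras. arXiv:1603.00411.
\bibitem{Bel} P.~Belmans. Hochschild cohomology of noncommutative planes and quadrics. arXiv preprint, 2017.
\bibitem{BSW} R.~Bocklandt, T.~Schedler and M.~Wemyss. Superpotentials and higher order derivations. \emph{J. Pure Appl. Algebra} 214 (2010).
\bibitem{BP} A.~Bondal and A.~Polishchuk. Homological properties of associative algebras: the method of helices. \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 57 (1993).
\bibitem{KN} G.~Kempf and L.~Ness. The length of vectors in representation spaces. In \emph{Lecture Notes in Math.} 732, Springer, 1979.
\bibitem{KM} F.~Knudsen and D.~Mumford. The projectivity of the moduli space of stable curves I. \emph{Math. Scand.} 39 (1976).
\bibitem{Lang} S.~Lang. \emph{Fundamentals of Diophantine geometry}. Springer, 1983.
\bibitem{Lev} T.~Levasseur. Some properties of noncommutative regular graded rings. \emph{Glasgow Math. J.} 34 (1992).
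\bibitem{LV} W.~Lowen and M.~Van den Bergh. Hochschild cohomology of abelian categories and ringed spaces. \emph{Adv. Math.} 198 (2005).
\bibitem{MPS} M.~Matviichuk, B.~Pym and T.~Schedler. Creating quantum projective spaces by deforming $q$-symmetric algebras. arXiv:2411.10425.
\bibitem{MM} H.~Minamoto and I.~Mori. The structure of AS-Gorenstein algebras. \emph{Adv. Math.} 226 (2011).
\bibitem{OF} A.~Odesskii and B.~Feigin. Sklyanin's elliptic algebras. \emph{Funktsional. Anal. i Prilozhen.} 23 (1989).
\bibitem{Pym} B.~Pym. Quantum deformations of projective three-space. \emph{Adv. Math.} 281 (2015). arXiv:1403.6444.
\bibitem{Sil} J.~Silverman. \emph{Advanced topics in the arithmetic of elliptic curves}. Springer, 1994.
\bibitem{SZ} J.~T.~Stafford and J.~J.~Zhang. Homological properties of (graded) noetherian PI rings. \emph{J. Algebra} 168 (1994).
\bibitem{TV} J.~Tate and M.~Van den Bergh. Homological properties of Sklyanin algebras. \emph{Invent. Math.} 124 (1996).
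\bibitem{VdB} M.~Van den Bergh. Noncommutative quadrics. \emph{Int. Math. Res. Not.} (2011).
\bibitem{Wal} C.~Walton. Degenerate Sklyanin algebras and generalized twisted homogeneous coordinate rings. arXiv:0812.0609.
\end{thebibliography}

\end{document}
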